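\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\mr{\mathbb R}\def\mn{\mathbb N}\def\mz{\mathbb Z}
\def\mcc{\mathcal C}\def\mch{\mathcal H}\def\mck{\mathcal K}\def\mco{\mathcal O}
\def\mcp{\mathcal P}\def\mcq{\mathcal Q}\def\mcr{\mathcal R}\def\zed{\mathcal Z}
\def\p{\partial}\def\eps{\varepsilon}\def\wt{\widetilde}\def\wh{\widehat}
\def\loc{\mathrm{loc}}\def\bk{\mathbf k}\def\bl{\mathbf l}

\begin{document}
\title[Degenerate Triple Interactions]{Singularities Generated by Degenerate Triple Interactions of Semilinear Conormal Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three transversal conormal waves for $\square u=f(y,u)$ are known to create a singularity on the characteristic cone over their intersection if $\p_u^3f\ne0$ there. We treat the case where this derivative vanishes, for real classical waves with symbols of order $m<-1$, in every dimension $n\ge3$. We find the leading singularity on the cone whenever there is one. If $m$ is irrational, there is one as soon as some $\p_u^Nf$, $N\ge3$, is nonzero. If $f=f(u)$ and $m<-2$ is not an integer, there is one if and only if $f''$ does not vanish to infinite order. The first criterion fails for every rational $m$. The second fails for every integer $m$, already for $f=u^4$.
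\end{abstract}
\maketitle

\section{Introduction}

We consider continuous real valued solutions of
\begin{equation}\label{Weq}
\square u=f(y,u)\ \text{ in }\Omega,\qquad u=v=v_1+v_2+v_3\ \text{ for }t<-1.
\end{equation}
Here $\Omega$ is a neighborhood of $0\in\mr^n$, $n\ge3$, and $\square$ is a second order strictly hyperbolic operator with real smooth coefficients and time function $t$. The set $\Omega\cap\{t\ge-1\}$ lies in the domain of dependence of $\{t=-1\}$. The function $f$ is real and smooth, and vanishes for $t<-1$. The solution need not be small.

Let $\Sigma_1,\Sigma_2,\Sigma_3$ be closed smooth characteristic hypersurfaces whose normals are independent at all double and triple intersections. Let $\Sigma$ be their union and $\Gamma$ their intersection, with $0\in\Gamma\subset\{t=0\}$. We assume that $\square v_j=0$ and that $v_j\in I^{m-\frac n4+\frac12}(\Omega,\Sigma_j)$ is real, elliptic and classical. Thus its symbol has an expansion in homogeneous terms of degrees $m,m-1,\dots$. We take $m<-1$ and put
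$$\alpha=-m-1,\qquad \Lambda=\alpha\mn_0+\mn_0 .$$
The model for $v_j$ is $(y_j)_+^\alpha$. Let $\mcq$ be the projection of the forward flow-out of the characteristic covectors in $N^*\Gamma$. For $n=3$ it is the forward light cone with vertex $0$.

Melrose and Ritter \cite{MR} and Bony \cite{Bo} proved that new singularities can appear only on $\mcq$. Rauch and Reed \cite{RR1} and M. Beals \cite{Be} gave examples in which they do. S\'a Barreto and Wang \cite{SW} showed that $u$ is elliptic of order $3m-\frac n4$ on $\mcq\setminus\Sigma$ if $\p_u^3f(0,u(0))\ne0$, when $n=3$, $m<-\frac52$ and $f$ is a polynomial in $u$. S\'a Barreto \cite{SB} extended this to smooth $f$ and all $n$, with $m<-\frac{n+7}2$. Both papers leave open whether $u$ is singular on $\mcq$ at all when $\p_u^3f(y,u(y))$ vanishes on $\Gamma$. This happens for every solution of $\square u=u^2$.

Other Taylor coefficients of $f$ have been detected in work on inverse problems, by Lassas, Uhlmann and Wang \cite{LUW}, Hintz, Uhlmann and Zhai \cite{HUZ1}, and Chen, Lu and Zhang \cite{CLZ}. Hintz, Uhlmann and Zhang \cite{HUZ2} use classical waves of nonresonant orders to separate the terms of a product, which is also the role of irrationality below. These papers study derivatives of a family of solutions with respect to small amplitudes. For a single solution, all these terms occur together and may cancel.

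Our main result is the following. Theorem \ref{main} identifies the term $u_0$, and Proposition \ref{table} gives further values of $\kappa$.

\begin{theorem}\label{A}
There are arbitrarily small neighborhoods $\mco$ of $0$ with the following property. Either $u\in C^\infty(\mco\setminus\Sigma)$, or there are $\kappa\in\Lambda$ and $\delta>0$ such that in $\mco\setminus\Sigma$
\begin{equation}\label{alt}
u=u_0+u_1,\quad u_0\in\bigcap_{\eps>0}I^{3m-\frac n4-\kappa+\eps}(\mco\setminus\Sigma,\mcq),\quad u_0\notin H_\loc^{-3m+\kappa},\quad u_1\in H_\loc^{-3m+\kappa+\delta}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] If $m$ is irrational and $\p_u^Nf(0,u(0))\ne0$ for some $N\ge3$, then \eqref{alt} holds with $\kappa\le(N-3)\alpha$.
\item[(b)] Let $f=f(u)$ in $\mco$, and let $m$ be irrational, or a non-integer less than $-2$. Then $u\in C^\infty(\mco\setminus\Sigma)$ if and only if $f''$ vanishes to infinite order at $u(y)$ for every $y\in\Gamma\cap\mco$.
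\item[(c)] If $f$ is quadratic in $u$ and $\p_u^2f\neq0$ in $\mco$, then for every $m<-1$ we have \eqref{alt} with $\kappa=2$, and $u_0$ is elliptic of order $3m-\frac n4-2$.
\end{enumerate}
\end{theorem}

The arithmetic hypotheses cannot be dropped. Let $\square_0=\p_1\p_2+\p_2\p_3+\p_1\p_3$, which is the flat wave operator on $\mr^3$.

\begin{theorem}\label{B}
Let $\square=\square_0$, $t=y_1+y_2+y_3$ and $\Sigma_j=\{y_j=0\}$. In each of the following cases there are a cutoff $\zed\in C_0^\infty$, equal to $1$ near $0$, and data $v_j$ as above, for which \eqref{Weq} has a solution that is smooth off $\Sigma$.
\begin{enumerate}
\item[(a)] $m<-1$ is any rational number, and $f=\zed(y)P(y,u)$ for a suitable polynomial $P$, monic of degree at least three in $u$.
\item[(b)] $m<-1$ is any integer, and $f=\zed(y)u^4$.
\end{enumerate}
\end{theorem}

So, for classical waves in the range $m<-\frac52$ of \cite{SW}, criterion (a) holds exactly for irrational $m$, and criterion (b) exactly for non-integer $m$. Three limitations remain. We do not treat non-classical symbols, which \cite{SW,SB} allow. We do not decide (b) for rational $m\in(-2,-1)$. In general \eqref{alt} gives singularities along an open set of generators of $\mcq$, not necessarily along all of them.

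The proof expands $u$ at $\Gamma$ in terms of increasing homogeneity. At each step the source either radiates along $\mcq$, and then gives the leading singularity, or is removed by a correction that is singular only on $\Sigma$. The coordinates are those of \cite{SW}, and the commutator method is that of \cite{Bo,MR}. Propagation of classical expansions for one and two waves goes back to Rauch and Reed \cite{RR2} and Nadir and Piriou \cite{NP}.

\section{Spaces of Distributions}

\subsection{Coordinates}
Let $\sum g^{ij}\p_i\p_j$ be the principal part of $\square$. Changing the signs of $\square$ and $f$, we may assume $g(dt,dt)>0$. Solve the eikonal equation from $\{t=0\}$ to obtain defining functions $y_j$ of $\Sigma_j$ with $g(dy_j,dy_j)=0$ and $g(dy_j,dt)>0$. Multiplying their initial values by positive functions, we arrange that $2g(dy_i,dy_j)=1$ on $\Gamma$ for $i\ne j$. Complete $y'=(y_1,y_2,y_3)$ to coordinates $(y',y'')$. Then
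\begin{equation}\label{form}
\square=\sum_{i<j\le3}a_{ij}\p_i\p_j+\sum_{l\ge4}L_l\p_l+L_0,\qquad a_{ij}=1\text{ on }\Gamma.
\end{equation}
The letter $L$, with subscripts, denotes first order differential operators. We write
$$r=|y'|,\qquad \delta_hw(y)=w(hy',y''),\qquad S_h=\{h/2\le r\le2h\},\qquad D_c=\{t<cr\}.$$

Let $\mco$ be a small backward cone containing $0$, truncated at $t=-3t_0$. We choose it so that $\mcq\setminus\Gamma$ is smooth in $\mco$, and the causal past of a compact subset meets $\{t\ge-2t_0\}$ in a compact subset. All spaces and estimates are local in $\mco$. The forward solution operator $E_+$ is applied to sources that vanish for $t<-2t_0$. Fix $\chi(t)$ equal to $0$ for $t<-2t_0$ and to $1$ for $t>-t_0$. Since $u$ is bounded in $\mco$, we may assume that all derivatives of $f$ are bounded.

Choose $c_0>0$ so that $t\pm2c_0r$ increase along causal curves. Since $|t|\le Cr$, we have:
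\begin{enumerate}
\item[(G1)] for $0\le c\le c_0$, the set $D_c$ contains the causal past of each of its points;
\item[(G2)] the causal future of $S_h$ meets $D_{c_0}$ only where $r\le Ch$;
\item[(G3)] the causal future of $S_h\cap\{t\ge-c_0r\}$ lies in $\{t\ge-c_0r,\ r\ge h/C\}$.
\end{enumerate}
A \emph{conic cutoff} is a smooth function of $t/r$. We write $F=\sum_hF_h$ for the decomposition by a dyadic partition of unity subordinate to the $S_h$.

\subsection{Polyhomogeneous Functions}
Let $\mcc$ be the real algebra of functions of $s\in\mr$ generated by $1$, $s$ and two \emph{singular generators}. These are $s_\pm^\alpha$ if $\alpha\notin\mn$, and $s_+^\alpha$, $s^\alpha\log|s|$ if $\alpha\in\mn$. The product of $s^l$ and $k$ singular generators has degree $k\alpha+l$. The primitives of elements of $\mcc$ form $\wt\mcc=\mr+s\mcc$. Let $V=(y_1\p_1,y_2\p_2,y_3\p_3,\p_4,\dots,\p_n)$.

\begin{definition}
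The space $\mcp^0$ consists of the functions with $|V^\beta w|\le C_{\beta,\eps}|y_1y_2y_3|^{-\eps}$ for all $\beta$ and all $\eps>0$. For $M\in\mn$, $w\in\mcp^M$ if for each $j\le3$ there is locally a finite expansion
\begin{equation}\label{exp}
w=\sum_ie_i(y_j)w_i+y_j^Mw',\qquad w_i,w'\in\mcp^0,\quad \p_jw_i=0,
\end{equation}
where the $e_i$ form a basis of the elements of $\mcc$ of degree less than $M$. We put $\mcp=\bigcap_M\mcp^M$.

A function that is in $\mcp^M$ off $\Gamma$ belongs to $\mcr^{\rho,M}$ if, for every $\eps>0$, $h^{\eps-\rho}\delta_hw$ is bounded in $\mcp^M$ on $\frac14<r<4$ as $h\to0$. We put $\mcr^\rho=\bigcap_M\mcr^{\rho,M}$.

A function on $(\mr^3\setminus0)\times(\Gamma\cap\mco)$ belongs to $\mch^\rho$ if it is locally in $\mcp$ and $h^{-\rho}\delta_hw$ is a polynomial in $\log h$.
\end{definition}

A tilde means that $\mcc$ is replaced by $\wt\mcc$. Subscripts, as in $\mcp^M_{12}$, mean that only $\Sigma_1$ and $\Sigma_2$ are present, so that $\p_3$ replaces $y_3\p_3$ in $V$. The data $v$ belong to $\mcp$.

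A \emph{generalized polynomial} is a finite sum of terms $a(y'')e_1(y_1)e_2(y_2)e_3(y_3)$ with $a$ smooth and $e_j\in\mcc$. It is a \emph{two-wave polynomial} if in each term some $e_j$ is an ordinary polynomial. In each degree we fix a complement to the two-wave polynomials in $\mcc^{\otimes3}$, and call the projection on it the \emph{triple part}. Elements of $\mch^\rho$ and generalized polynomials are viewed as functions on $\mco$ after multiplication by a cutoff equal to $1$ near $\Gamma$. The resulting errors lie in every $\mcr^\sigma$.

We use the following standard properties, with the corresponding continuity estimates.
\begin{enumerate}
\item[(P1)] The spaces $\mcp^M$, $\wt\mcp^M$ are $C^\infty$ modules, invariant under changes of coordinates that preserve the hypersurfaces. Products and the map $w\mapsto f(y,w)$ preserve $\mcp^M$, with polynomial bounds.
\item[(P2)] The expansions of $w\in\mcp$ hold jointly in $y_1,y_2,y_3$. Hence the $V^\beta w$ are bounded, and $w$ has a Taylor series at $\Gamma$ whose terms are generalized polynomials. Subtracting the terms of degree less than $\rho$ leaves an element of $\mcr^\rho$. The same holds with tildes.
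\item[(P3)] $\square$ maps $\wt\mcp$ to $\mcp$ and $\wt\mcr^{\rho+2}$ to $\mcr^\rho$. If $G\in\wt\mch^{\rho+2}$, then $(\square-\square_0)G$ has an expansion with terms in $\mch^{\rho+k}$, $k\in\mn$.
\end{enumerate}
Property (P1) follows from Taylor's formula in $y_j$. For (P2), note that on each side of $\Sigma_k$ the expansion in $y_k$ is expressed by $Bw\in y_k^M\mcp^0$, for a polynomial $B$ in $y_k\p_k$. This operator acts termwise on \eqref{exp} for $j\ne k$. Evaluating at $|y_j|\sim|y_k|^\theta$, with $\theta$ small, gives $Bw_i\in y_k^M\mcp^0$. So $w$ is polyhomogeneous on each closed orthant, in the sense of \cite{Me}. Property (P3) follows because \eqref{form} contains no $\p_j^2$ with $j\le3$. By (P1), for $\rho\geq 0$,
\begin{equation}\label{lip}
U\in\mcr^{0,M},\ w\in\mcr^{\rho,M}\ \Longrightarrow\ f(y,U+w)-f(y,U)\in\mcr^{\rho,M}.
\end{equation}

We also need spaces of finite regularity. In each orthant use the coordinates $(\log|y_j|,y'')$, in which $V$ is the gradient. Take a uniform partition of unity $\phi_B$ subordinate to unit cubes $B$. Let $|B|$ be the volume of $B$ in $y$, and $r_B$ the value of $r$ at its center. Put
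$$\|w\|_{X^{\sigma,s}}^2=\sum_B|B|\,r_B^{-2\sigma}\|\phi_Bw\|_{H^s}^2,\qquad X^s=X^{s,s}.$$
For $s\in\mn_0$ this norm is equivalent to $\sum_{|\beta|\le s}\|r^{-\sigma}V^\beta w\|_{L^2}$. These spaces are retracts of weighted $\ell^2(H^s)$ spaces, so they interpolate in $(\sigma,s)$. Off $\Sigma$ they coincide with $H^s_\loc$, and $\mcr^\rho\subset X^s$ for $s<\rho+\frac32$. The Moser and Gagliardo--Nirenberg inequalities on each cube give:
\begin{enumerate}
\item[(P4)] Let $w$ and all $V^\beta U$ be bounded. If $w\in X^{\sigma,s}$, $s\ge0$, then $f(y,U+w)-f(y,U)\in X^{\sigma,s}$. If $w\in\bigcap_sX^{0,s}$, then $w\in\mcp^0=\mcr^{0,0}$. If $w\in\bigcap_sX^s$, then $w\in\bigcap_\rho\mcr^{\rho,0}$.
\end{enumerate}

\subsection{Mapping Properties of the Fundamental Solution}

\begin{lemma}\label{energy}
If $F$ is supported in $S_h$ and $h/C\le\lambda\le C$, then
\begin{equation}\label{shell}
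\sum_{|\beta|\le k+1}\|V^\beta E_+F\|_{L^2(r\le\lambda)}\le C_k(h\lambda)^{\frac12}(\lambda/h)^k\sum_{|\beta|\le k}\|V^\beta F\|_{L^2}.
\end{equation}
If $\psi$ is a conic cutoff supported in $\{t\ge-c_0r\}$, then $E_+\psi:X^s\to X^{s+1-\eps}$ for all $s\ge0$, $\eps>0$.
\end{lemma}

\begin{proof}
By a homogeneous partition of unity and symmetry, we may assume that $|y_3|\ge h/C$ on the support of $F$. Let $w=E_+F$ and $Z=(y_1\p_1,y_2\p_2,\lambda\p_3,\p_4,\dots,\p_n)$. The commutator of $\square$ with any of these fields contains neither $\p_1^2$ nor $\p_2^2$. Since $a_{12}\neq0$, it has the form $c\,\square+\sum_{l\ge3}L_l\p_l+L_0$. By induction,
$$\square Z^\beta w=\sum_{|\gamma|\le|\beta|}\big(c_{\beta\gamma}Z^\gamma F+\lambda^{-1}L_{\beta\gamma}Z^\gamma w\big),$$
with coefficients bounded in $C^\infty$ uniformly in $\lambda$. On a time interval of length $O(\lambda)$, the energy inequality for this system gives
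\begin{equation}\label{en}
\sup_{t\le C\lambda}\sum_{|\beta|\le k,\,|\gamma|\le1}\|\p^\gamma Z^\beta w(t)\|_{L^2}\le C_k\sum_{|\beta|\le k}\int\|Z^\beta F(t)\|_{L^2}\,dt.
\end{equation}
The right side is at most $Ch^{1/2}(\lambda/h)^k\sum\|V^\beta F\|_{L^2}$. On $r\le\lambda$, each $V^\beta$ with $|\beta|\le k+1$ is a bounded combination of the operators on the left. Integration in $t$ gives \eqref{shell}.

By (G3), only the pieces $\psi F_h$ with $h\le C\lambda$ affect $S_\lambda$. Summing \eqref{shell} over them bounds the $X^{0,k+1}$ norm of $E_+\psi F$ on $S_\lambda$ by $C\lambda^{k+1}\|F\|_{X^k}$. Thus $E_+\psi:X^k\to X^{k+1-\eps,k+1}$, and we interpolate.
\end{proof}

\begin{lemma}\label{transport}
Consider a compact segment of a bicharacteristic curve in $\Sigma_1$, with at most two of the hypersurfaces present at each of its points. Suppose that $w\in\mcp^0$ and $\square w\in\mcp^M$ near the segment, and that $w=0$ near its initial point. Then along the segment $w$ has the expansion in $y_1$ required in $\wt\mcp^{M+1}$, with continuous estimates.
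\end{lemma}

\begin{proof}
Near a point of the segment use coordinates $(y_1,y_2,z)$. Here $y_1,y_2$ solve the eikonal equation, $y_2$ defines the second hypersurface if there is one, and $g(dy_1,dz)=0$. The curve is then parametrized by $y_2$, and $\square$ contains no $\p_1^2$, $\p_2^2$ or $\p_1\p_z$. With an integrating factor we get
$$a\,\square w=\p_2\Phi+Bw,\qquad \Phi=b\,\p_1w+Aw,$$
where $a,b$ are smooth and nonzero, and $A,B$ differentiate only in $z$.

Suppose that the conclusion is known near an earlier point of the curve in this chart, and that $w$ has an expansion \eqref{exp} in $y_1$ of order $M'\le M$. Integration in $y_2$ preserves $\mcp^0$. Hence $\Phi$, and so $\p_1w$, has an expansion of order $M'$. Integration in $y_1$ gives an expansion of $w$ of order $M'+1$ with terms in $\wt\mcc$. We iterate from $M'=0$ and then pass to the next chart.
\end{proof}

\begin{prop}\label{scale}
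$E_+$ maps $\mcp^M_{ij}$ continuously to $\wt\mcp^{M+1}_{ij}$. If $F_h$ is supported in $S_h$ and $\delta_hF_h$ is bounded in $\mcp^M$, then $h^{-2}\delta_hE_+F_h$ is bounded in $\sum_{i<j}\wt\mcp_{ij}^{M+1}$ on every set $r\le C$.
\end{prop}

\begin{proof}
Let $F\in\mcp^M_{12}$. The proof of \eqref{en}, with $\lambda=1$, shows that all $Z^\beta E_+F$ lie in $H^1$. They are smooth in $(y_3,y'')$, so the Sobolev inequality in two variables puts them in $L^p$ for all $p<\infty$. The Sobolev inequality in logarithmic coordinates then gives $E_+F\in\mcp^0_{12}$. Now apply Lemma \ref{transport} to $\Sigma_1$ and $\Sigma_2$.

For the second claim, split $F_h$ as in Lemma \ref{energy} and use \eqref{en} with $\lambda=h$. This gives $\|\p Z^\beta E_+F_h\|_{L^2(r\le Ch)}=O(h^{5/2})$. After rescaling, and by Poincar\'e's inequality, we have a uniform $H^1$ bound in $y'$, hence a uniform bound in $\mcp^0_{12}$. The coefficients of $h^2\delta_h\square\delta_h^{-1}$ and the rescaled coordinates $z$ are smooth in $h$ down to $h=0$. So Lemma \ref{transport} applies uniformly.
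\end{proof}

\subsection{Radiating Sources}
Let $\wh F(\eta,y'')$ be the Fourier transform in $y'$. The characteristic cone of $\square_0$ is the union of the three coordinate axes and
$$\mck=\{\eta\in\mr^3:\ \eta_1\eta_2\eta_3\ne0,\ \ \eta_1^{-1}+\eta_2^{-1}+\eta_3^{-1}=0\}.$$
Let $F\in\mcr^\rho$, $\rho\ge0$, have compact support. Each $\delta_hF_h$ is a sum of three functions, each smooth in one of the $y_j$. So its Fourier transform decreases rapidly in closed cones that avoid the coordinate planes. Summing over $h$, we see that in such cones $\wh F$ is a symbol of order $-\rho-3+\eps$. If $F\in\mch^\rho$, then in such cones $\wh F$ is smooth, and is a polynomial in $\log|\eta|$ with coefficients homogeneous of degree $-\rho-3$. Cutting off $F$ changes it there by a rapidly decreasing term.

\begin{definition}
$F\in\mch^\rho$ is \emph{radiating} if $\wh F$ does not vanish identically on $\mck\times(\Gamma\cap\mco)$.
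\end{definition}

The Fourier transform of a two-wave polynomial is supported in the coordinate planes, so such polynomials do not radiate.

\begin{lemma}\label{cone}
If $F\in\mcr^\rho$, $\rho\geq0$, then for every $\eps>0$
$$E_+F\in I^{-\rho-3-\frac n4+\eps}(\mco\setminus\Sigma,\mcq)\subset H_\loc^{\rho+3-2\eps}(\mco\setminus\Sigma).$$
If $F\in\mch^\rho$, the principal symbol is an elliptic multiple of $\wh F|_\mck$, transported along the bicharacteristics. If $F$ is radiating, then $E_+F\notin H^{\rho+3}_\loc(\mco\setminus\Sigma)$.
\end{lemma}

\begin{proof}
The characteristic points of $WF(F)$ lie in some $N^*\Sigma_j$, or in $N^*\Gamma$ with $\eta\in\mck$. Bicharacteristics through points of the first kind stay over $\Sigma$. Near points of the second kind, $F$ is microlocally in $I^{-\rho-\frac32-\frac n4+\eps}(N^*\Gamma)$, and the Hamilton field is not tangent to $N^*\Gamma$. In this situation $E_+$ maps $I^\mu(N^*\Gamma)$ to $I^{\mu-\frac32}$ of the flow-out, away from $N^*\Gamma$. The principal symbol solves the transport equation, with initial value an elliptic multiple of the symbol of the source. This is \cite[Proposition 6.6]{MU}; see also \cite[Proposition 2.1]{GU}. Finally, if $F$ is radiating, then $|\wh F|\ge c|\eta|^{-\rho-3}$ for large $\eta$ on an open conic subset of $\mck\times\Gamma$.
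\end{proof}

\begin{lemma}\label{solve}
If $F\in\mch^\rho$, $\rho\ge0$, is not radiating, then $F=\square_0G$ for some $G\in\wt\mch^{\rho+2}$. If $F$ is a two-wave polynomial, $G$ can be taken to be one.
\end{lemma}

\begin{proof}
Let $I_j$ denote integration from $0$ to $y_j$. If $F$ is a generalized polynomial that is an ordinary polynomial in $y_3$, take the finite sum $G=I_1I_2\sum_k(-(I_1+I_2)\p_3)^kF$. This proves the last claim.

In general, a continuous partition of unity gives
$$F(y)=\sum_i\int_0^\infty h^\rho(\log h)^i\,\Phi_i(y'/h,y'')\,\frac{dh}h,$$
with finitely many $\Phi_i\in\mcp$ supported in $S_1$. Let $E^0_\pm$ be the forward and backward fundamental solutions of $\square_0$. They are uniformly locally integrable, and supported in the solid cones $C_\pm=\{\pm(y_1+y_2+y_3)\ge\sqrt2\,r\}$. So $\Psi_i^\pm=E_\pm^0*\Phi_i$ is bounded. By Proposition \ref{scale}, with $y''$ as a parameter, it lies in $\sum\wt\mcp_{jk}$. Its Taylor terms at $y'=0$ are two-wave polynomials annihilated by $\square_0$.

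Let $\Psi^\pm_{i,h}$ be $\Psi_i^\pm$ minus its Taylor terms of degree $<\rho+2$ if $h\le1$, and minus those of degree $\le\rho+2$ if $h>1$. Put
$$G_\pm(y)=\sum_i\int_0^\infty h^{\rho+2}(\log h)^i\,\Psi^\pm_{i,h}(y'/h,y'')\,\frac{dh}h .$$
The integral converges locally uniformly, with polynomial bounds, and it converges in $\wt\mcp$ off $C_\pm$. We have $\square_0G_\pm=F$. The substitution $h\to\lambda h$ shows that $\lambda^{-\rho-2}\delta_\lambda G_\pm$ is a polynomial in $\log\lambda$. Since $C_+\cap C_-=\{0\}$, it suffices to show that $Y=G_+-G_-$ is in $\wt\mcp$ for $y'\ne0$. We can then take $G=G_+$.

Off the coordinate planes, $\wh Y=(\wh E{}^0_+-\wh E{}^0_-)\wh F$. This vanishes, because the first factor is a smooth density on $\mck$. As $\square_0Y=0$, the support of $\wh Y$ lies in the three axes. Therefore $(\p_i\p_j)^KY=0$ for some $K$ and all $i\ne j$.

In particular $\p_2^KY$ is a polynomial in $(y_1,y_3)$. It is smooth off $C_+\cup C_-\cup\Sigma$, so its coefficients are smooth for $y_2\ne0$. Hence $\p_2^KY$ is smooth for $y_2\ne0$. From a point with $y_2\ne0$ we can leave $C_+\cup C_-$ by increasing $|y_2|$, and outside these cones $Y\in\wt\mcp$. Taylor's formula in $y_2$ shows that $Y\in\wt\mcp$ near the original point. The same argument applies to $y_1$ and $y_3$.
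\end{proof}

\section{The Expansion up to the Triple Interaction}

We first show that the expansions of $u$ at the hypersurfaces hold uniformly as $\Gamma$ is approached from the past.

\begin{prop}\label{apriori}
In $\{t<0\}$, $u-v$ coincides with an element of $\wt\mcr^0$.
\end{prop}

\begin{proof}
There are only double intersections in $\{t<0\}$. The theorem on double interactions for locally bounded solutions \cite{MR} says that all iterated derivatives of $u$ along vector fields tangent to the $\Sigma_j$ are in $L^2_\loc(\{t<0\})$. By (P4), $u\in\mcp^0$ there. Induction on $M$, using (P1) and Lemma \ref{transport}, gives $u-v\in\wt\mcp$ in $\{t<0\}$. So $w=\chi(u-v)$ solves $\square w=\chi f(y,u)+g$ in $\mco$, where $g\in\mcp$ vanishes for $t>-t_0$.

Call a conic cutoff admissible if it vanishes outside $D_c$ for some $c<c_0$. Let $\psi$ be admissible and equal to $1$ on $D_{c'}$, and let $F=\psi\square w$. By (G1), $w=\sum_hE_+F_h$ in $D_{c'}$. By (G2), the term $E_+F_h$ vanishes there for $r\ge Ch$.

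Suppose that $\psi w\in X^{0,k}$ for all admissible $\psi$, which is true for $k=0$. Then $F\in X^{0,k}$ by (P4). Summing \eqref{shell} with $\lambda=Ch$ gives the same statement for $k+1$. Hence $\psi w\in\mcr^{0,0}$, by (P4).

Now suppose that $\psi w\in\mcr^{0,M}$ for all admissible $\psi$. Then $F\in\mcr^{0,M}$. By Proposition \ref{scale}, $\delta_hE_+F_h=O(h^{2-\eps})$ in $\wt\mcp^{M+1}$ on $r\le C$. It follows from \eqref{exp} that $\delta_\lambda E_+F_h=O(h^{2-\eps}\lambda^{-\eps})$ in $\wt\mcp^{M+1}$ on $\frac14<r<4$, for $\lambda\le Ch$. Summing over $h$ gives $\psi w\in\wt\mcr^{0,M+1}$.
\end{proof}

The next result is proved by the usual dyadic argument for Schauder estimates.

\begin{prop}\label{schauder}
Let $\rho\ge0$, $0\le\sigma\le\rho+2$ and $w\in\wt\mcr^\sigma$. Suppose that $\square w$ coincides in $\{t<0\}$ with an element of $\mcr^\rho$. Then $w=\Pi+w^-$ in $\{t<0\}$, where $w^-\in\wt\mcr^{\rho+2}$. Here $\Pi\in\wt\mcp$ is a two-wave polynomial with no terms of degree less than $\sigma$, and $\square\Pi\in\mcr^\rho$.
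\end{prop}

\begin{proof}
In $\{t<0\}$ we have $\chi w=E_+F$ for some $F\in\mcr^\rho$. By (G2), this equals $\sum_h\theta(r/h)E_+F_h$ there, where $\theta\in C_0^\infty$ is $1$ on a large interval. By Proposition \ref{scale}, $\delta_hE_+F_h=O(h^{\rho+2-\eps})$ in $\sum\wt\mcp_{ij}$.

Let $\Pi_h$ be the sum of the Taylor terms of $E_+F_h$ of degree $\gamma<\rho+2$. It is a two-wave polynomial, and its coefficients in degree $\gamma$ are $O(h^{\rho+2-\gamma-\eps})$. So $\Pi=\sum_h\Pi_h$ converges. Since $F_h$ vanishes near $\Gamma$, the Taylor series of $\square\Pi_h$ has no terms of degree less than $\rho$. The same is then true of $\square\Pi$. Put
$$w^-=(1-\chi)w+\sum_h\big(\theta(r/h)E_+F_h-\Pi_h\big),$$
and apply $\delta_\lambda$. By (P2), each of the $O(|\log\lambda|)$ terms with $h\ge\lambda$ is $O(\lambda^{\rho+2-\eps})$ on $\frac14<r<4$. For $h<\lambda$, only boundedly many of the $\theta(r/h)E_+F_h$ contribute, and the $\Pi_h$ are bounded by a geometric series. Their total obeys the same bound. Thus $w^-\in\wt\mcr^{\rho+2}$.

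Suppose that the lowest term of $\Pi$ has degree less than $\sigma$. It is annihilated by $\square_0$. Since $\Pi=w-w^-$ for $t<0$, it vanishes on a half space with spacelike boundary. So it is zero.
\end{proof}

We now construct approximate solutions by recursion on $\rho\in\Lambda$. Let $\rho^+\le\rho+1$ be the successor of $\rho$ in $\Lambda$. At stage $\rho$ we have a function
$$W=W'+\sum_{\sigma<\rho}G_\sigma,\qquad W'\in\wt\mcp\text{ a two-wave polynomial},\quad G_\sigma\in\wt\mch^{\sigma+2},$$
such that
\begin{equation}\label{stage}
f(y,v+W)-\square W\in\mcr^\rho,\qquad u=v+W+w^-\text{ in }\{t<0\},\quad w^-\in\wt\mcr^{\rho+2}.
\end{equation}
Propositions \ref{apriori} and \ref{schauder} give stage $0$.

By (P2), (P3) and Taylor's formula, $f(y,v+W)-\square W$ has an expansion with terms in $\mch^\sigma$, $\sigma\in\Lambda$. Therefore
\begin{equation}\label{Frho}
f(y,v+W)-\square W-F_\rho\in\mcr^{\rho^+}\quad\text{for some }F_\rho\in\mch^\rho.
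\end{equation}
Let $T_\rho$ be the triple part of the Taylor term of degree $\rho$ of $f(y,v+W')$. The term of degree $\rho$ of $f(y,v+W')-\square W'$ is then $T_\rho+F'$, where $F'$ is a two-wave polynomial.

\emph{If $F_\rho$ is radiating, we stop.} Otherwise Lemma \ref{solve} gives a two-wave polynomial $G'$ with $\square_0G'=F'$, and $G_\rho$ with $\square_0G_\rho=F_\rho-F'$. Both lie in $\wt\mch^{\rho+2}$, and we take $G_\rho=0$ if $F_\rho=F'$. Let $G=G'+G_\rho$. By \eqref{lip} and (P3), $f(y,v+W+G)-\square(W+G)\in\mcr^{\rho^+}$. In $\{t<0\}$,
$$\square(w^--G)=f(y,v+W+w^-)-\square(W+G),$$
and the right side is also in $\mcr^{\rho^+}$. Apply Proposition \ref{schauder} to $w^--G\in\wt\mcr^{\rho+2}$, with $\rho^+$ in place of $\rho$. Replacing $W'$ by $W'+G'+\Pi$ gives stage $\rho^+$. This step changes $W'$ only in degrees $\ge\rho+2$.

\begin{lemma}\label{crit}
Suppose that stage $\rho$ is reached, and that $\rho\notin\sigma+1+\Lambda$ for every $\sigma<\rho$ with $T_\sigma\ne0$. Then $F_\rho-T_\rho$ is a two-wave polynomial.
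\end{lemma}

\begin{proof}
Apart from $\square_0G_\sigma$, the terms of $f(y,v+W)-\square W$ that involve $G_\sigma$ have degrees in $\sigma+1+\Lambda$. The set $1+\Lambda$ is closed under addition. By induction, $G_\sigma\ne0$ only if $T_\sigma\ne0$, or $\sigma\in\sigma'+1+\Lambda$ for some $\sigma'$ with $T_{\sigma'}\ne0$. So no $G_\sigma$ contributes to $F_\rho$.
\end{proof}

\section{The Singularities on the Cone}

\subsection{The Leading Singularity}

\begin{theorem}\label{main}
If the recursion never stops, then $u\in C^\infty(\mco\setminus\Sigma)$. If it stops at $\rho$, then $\kappa=\rho-3\alpha\in\Lambda$, and \eqref{alt} holds with
$$u_0=E_+F_\rho\qquad\text{and any}\qquad 0<\delta<\min(\rho^+-\rho,\tfrac12).$$
\end{theorem}

\begin{proof}
Suppose that stage $\rho$ is reached. Let $U=v+W+w^-$ and $w^+=u-U$. The functions $w^+$ and $V^\beta U$ are bounded, $w^+=0$ for $t<0$, and
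$$\square w^+=R+\mathcal N,\qquad R=f(y,U)-\square(W+w^-)\in\mcr^\rho,\qquad \mathcal N=f(y,U+w^+)-f(y,U).$$
Both $R$ and $\mathcal N$ vanish for $t<0$, and $R\in X^s$ for $s<\rho+\frac32$. Start from $w^+\in X^0$ and apply (P4) and Lemma \ref{energy} repeatedly. This gives $w^+,\mathcal N\in X^s$ for $s<\rho+\frac52$. One more application gives
$$E_+\mathcal N\in X^s\subset H^s_\loc(\mco\setminus\Sigma),\qquad s<\rho+\tfrac72 .$$
On the other hand, \eqref{Frho} and \eqref{lip} show that
$$\square\big(\chi(u-v-W)\big)-F_\rho-\mathcal N\in\mcr^{\rho^+}.$$
The functions $v$, $W$ and $(1-\chi)u$ are smooth off $\Sigma$. By Lemma \ref{cone}, $u-E_+F_\rho\in H^{\rho+3+\delta}_\loc(\mco\setminus\Sigma)$, and in particular $u\in H^{\rho+2}_\loc(\mco\setminus\Sigma)$. If every stage is reached, $u$ is smooth there.

If $F_\rho$ is radiating, Lemma \ref{cone} gives \eqref{alt}, because $\rho+3=-3m+\kappa$. Finally, $T_\sigma=0$ unless $\sigma\in3\alpha+\Lambda$. So $\rho\in3\alpha+\Lambda$ by Lemma \ref{crit}.
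\end{proof}

Wherever $u$ is known to be conormal to $\mcq$, as in \cite{MR,Bo}, interpolation shows that $u_1$ is conormal of lower order. Then $u_0$ carries the principal symbol of $u$.

\subsection{The Computation of the Triple Parts}
Stage $3\alpha$ is always reached, and $G_\sigma=0$ for $\sigma<3\alpha$. At this or a later stage, write the Taylor series of $v+W'$ as
$$\mathcal U=U_\emptyset+\sum_jU_j+\sum_{i<j}U_{ij},$$
where the monomials of $U_J$ contain singular generators exactly in the variables $y_j$, $j\in J$. The term of degree zero is $u|_\Gamma$.

Since $W'\in\wt\mcp$, the lowest term of $U_j$ is the leading singular term $\nu_j(y_j,y'')$ of $v_j$ at $\Gamma$. It has degree $\alpha$, and by ellipticity $\wh\nu_j\ne0$ for $\eta_j\ne0$. For the same reason each monomial of $U_{ij}$ contains $y_iy_j$ in addition to its singular generators. Compare the terms of degree $2\alpha$ in \eqref{stage} that are singular in both $y_i$ and $y_j$. This shows that the term of degree $2\alpha+2$ of $U_{ij}$ may be taken to be
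\begin{equation}\label{U12}
(\p_u^2f)\,I_i\nu_i\,I_j\nu_j .
\end{equation}
Here and below, derivatives of $f$ without arguments are evaluated at $(y,u(y))$, $y\in\Gamma$.

Put $\mathcal U_\theta=U_\emptyset+\sum\theta_jU_j+\sum\theta_i\theta_jU_{ij}$. If some $\theta_j=0$, then $f(y,\mathcal U_\theta)$ has no triple part. Hence $T_\rho$ is the triple part of the term of degree $\rho$ in
\begin{equation}\label{T}
\int_{[0,1]^3}\Big(\p_u^3f(y,\mathcal U_\theta)\prod_{j=1}^3\p_{\theta_j}\mathcal U_\theta+\p_u^2f(y,\mathcal U_\theta)\sum_{i<j}U_{ij}\,\p_{\theta_k}\mathcal U_\theta\Big)\,d\theta ,
\end{equation}
where $k$ is the index different from $i,j$. The first summand begins with $(\p_u^3f)\nu_1\nu_2\nu_3$, the term found in \cite{SW,SB}. By \eqref{U12}, the second begins in degree $3\alpha+2$ with $(\p_u^2f)^2\sum_{i<j}I_iI_j(\nu_1\nu_2\nu_3)$. This is the term that appears in the third order linearization \cite{HUZ1,CLZ}.

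Put $x_j=1/\eta_j$, so that $x_1+x_2+x_3=0$ on $\mck$. There the Fourier transform of the last term is
\begin{equation}\label{quad}
-(\p_u^2f)^2\sum_{i<j}x_ix_j\;\wh\nu_1\wh\nu_2\wh\nu_3=\tfrac12(\p_u^2f)^2\,|x|^2\,\wh\nu_1\wh\nu_2\wh\nu_3 .
\end{equation}
It does not vanish if $\p_u^2f\ne0$.

\subsection{Products Which Radiate}
In this subsection $\alpha\notin\mn$. Fix $y''$ and write $\nu_j=c_{j,+}(y_j)_+^\alpha+c_{j,-}(y_j)_-^\alpha$. Let $A_j=\max|c_{j,\pm}|>0$, and let $\tau_j\in[-1,1]$ be the ratio of the two coefficients, with the one of larger modulus as denominator. The formula for the Fourier transform of $s_\pm^\gamma$ gives
\begin{equation}\label{FT}
|\wh{\nu_j^k}(\eta_j)|=\Gamma(k\alpha+1)A_j^k\,\omega_j(k)\,|x_j|^{k\alpha+1},\qquad \omega_j(k)=|1-\tau_j^ke^{i\pi k\alpha}|.
\end{equation}
This is nonzero if $k\alpha\notin\mz$, and also if $k=2$.

For $\bk\in\mn^3$, so that all $k_j\ge1$, let $\nu^\bk=\prod\nu_j^{k_j}$. If $b(y')$ is a homogeneous polynomial of degree $d$, then off the coordinate planes
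\begin{equation}\label{moment}
\wh{b\,\nu^\bk}=i^{-d}\,M_\bk b(x)\,\wh{\nu^\bk},\qquad M_\bk b(x)=\int_{\mr_+^3}b(x_1s_1,x_2s_2,x_3s_3)\prod_j\frac{s_j^{k_j\alpha}e^{-s_j}}{\Gamma(k_j\alpha+1)}\,ds,
\end{equation}
as one checks on monomials. In particular $M_\bk b>0$ on $\mck$ if $b\ge0$ and $b\not\equiv0$.

\begin{lemma}\label{separate}
Suppose that the Fourier transform of a finite sum $\sum b_\bk\nu^\bk$ vanishes on a component of $\mck$. Then so does that of each partial sum in which $\alpha\bk$ is fixed modulo $\mz^3$.
\end{lemma}

\begin{proof}
On the component, each term is a polynomial in $x$ times $\prod(\pm x_j)^{k_j\alpha}$. Continue analytically in the complex plane $x_1+x_2+x_3=0$. A loop around the line $x_j=0$ multiplies the term by $e^{2\pi ik_j\alpha}$. Nonzero joint eigenfunctions with distinct eigenvalues are linearly independent.
\end{proof}

\begin{lemma}\label{power}
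Let $\alpha$ be irrational, or a non-integer greater than $1$. For every $N\ge3$, the function $(\nu_1+\nu_2+\nu_3)^N$ is radiating.
\end{lemma}

\begin{proof}
We must consider $\sum_{|\bk|=N}\nu^\bk/\bk!$. For irrational $\alpha$ the claim follows from Lemma \ref{separate} and \eqref{FT}.

Let $\alpha=p/q$ in lowest terms, with $p>q\ge2$. We choose $\bk^0\in\{1,\dots,q\}^3$ with $N-|\bk^0|=qL$, $L\in\mn_0$, as follows. If $q\ge3$, we take all $k^0_j<q$, which is possible because $3(q-1)\ge q+2$. If $q=2$, we take $(1,1,1)$ for odd $N$, $(1,1,2)$ for $N\equiv0$ and $(2,2,2)$ for $N\equiv2 \pmod 4$.

Suppose that the function does not radiate. Apply Lemma \ref{separate} to the terms $\bk=\bk^0+q\bl$. By \eqref{FT}, we obtain a polynomial $\sum_{|\bl|=L}C_\bl x^{p\bl}$ that vanishes on the plane $\sum x_j=0$, where
$$|C_\bl|=B_\bl\prod_j\omega_j(k_j),\qquad B_\bl=\prod_j\frac{\Gamma(k_j\alpha+1)}{\Gamma(k_j+1)}A_j^{k_j}.$$
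The function $\log B_\bl$ is convex, since $\alpha>1$ and
$$\frac{d^2}{dk^2}\log\frac{\Gamma(k\alpha+1)}{\Gamma(k+1)}=\sum_{i\ge1}\Big(\frac1{(k+i/\alpha)^2}-\frac1{(k+i)^2}\Big)\geq0.$$
So $B_\bl$ is largest at a vertex of the simplex, say at $(L,0,0)$.

Let $K_1$ bound $\omega_1(k_1)/\omega_1(k_1^0+qL)$, and let $K_2$ bound $\omega_j(k_j)/\omega_j(k_j^0)$ for $j=2,3$. Evaluate the polynomial at $x=(1,-\frac12,-\frac12)$. The vertex term must be cancelled by the others, so
\begin{equation}\label{dom}
1\le K_1\Big[\Big(1+\frac{K_2}{2^p-1}\Big)^2-1\Big].
\end{equation}

If $q\ge3$, let $\vartheta\in[\pi/q,\pi/2]$ be the distance from $\pi k_j^0\alpha$ to $\pi\mz$. Then $\sin\vartheta\le\omega_j(k_j)\le2\cos(\vartheta/2)$. The ratios are thus at most $1/\sin(\pi/2q)$, and we may take $K_1=K_2=2q/3$. Since $p\ge q+1$, the right side of \eqref{dom} is largest for $(p,q)=(4,3)$, where it equals $128/225$.

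If $q=2$, then $\omega_j(k)$ equals $(1+\tau_j^{2k})^{1/2}$ for odd $k$, $1+\tau_j^k$ for $k\equiv2$, and $1-\tau_j^k$ for $k\equiv0\pmod4$. No $k_j^0+2L$ is divisible by $4$. So we may take $K_1=2$ and $K_2=1$, and the right side of \eqref{dom} is at most $30/49$. In both cases we have a contradiction.
\end{proof}

Now let $f=f(u)$. At a point of $\Gamma$, let $N\in\{3,4,\dots,\infty\}$ be the least order $\ge3$ of a nonzero derivative of $f$ at the value of $u$. Let $\mu$ be the lowest degree in $\mathcal U-u|_\Gamma$. By \eqref{stage}, this is the order of vanishing of $u-u|_\Gamma$ as $y'\to0$ in $\{t<0\}$. Either $\mu=\alpha$ and the lowest term is $\nu_1+\nu_2+\nu_3$, or $\mu<\alpha$ is an integer and the lowest term is a real polynomial $b\ne0$.

\begin{prop}\label{table}
Let $\alpha>1$, $\alpha\notin\mn$. Suppose that on $\Gamma\cap\mco$ the numbers $N$ and $\mu$ are constant, and that either $f''$ has no zeros, or $f''=0$ and $N<\infty$. Then \eqref{alt} holds, and $\kappa$ is given by the first of the following cases that applies.
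\begin{enumerate}
\item[(i)] If $f''\ne0$ and $(N-3)\mu>2$, then $\kappa=2$.
\item[(ii)] If $\mu=\alpha$, then $\kappa=(N-3)\alpha$.
\item[(iii)] If $N$ is odd, and $f''=0$ or $N=3$, then $\kappa=(N-3)\mu$.
\item[(iv)] Otherwise $(N-3)\mu\le\kappa\le(N-4)\mu+\alpha$.
\end{enumerate}
In cases (i) and (iii), $u_0$ is elliptic.
\end{prop}

\begin{proof}
The first summand of \eqref{T} has degree at least $\rho_1=3\alpha+(N-3)\mu$. The second has degree at least $3\alpha+2$, and at least $3\alpha+2+(N-2)\mu$ if $f''=0$.

In cases (i)--(iii) we apply Lemma \ref{crit} to the first nonzero $T_\rho$. In case (i) its Fourier transform on $\mck$ is \eqref{quad}. In case (ii) we have $(N-3)\alpha\ne2$, so the second summand does not contribute. Then $T_{\rho_1}$ is the triple part of $f^{(N)}(\sum\nu_j)^N/N!$, and Lemma \ref{power} applies. In case (iii), $T_{\rho_1}$ is the triple part of $f^{(N)}b^{N-3}\nu_1\nu_2\nu_3/(N-3)!$. Its Fourier transform has no zeros on $\mck$ by \eqref{moment}, because $b^{N-3}\ge0$.

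In case (iv), $\mu<\alpha$, and either $N$ is even, or $N=5$ and $\mu=1$. Both summands of \eqref{T} have degree at least $\rho_1$, but $T_{\rho_1}$ need not radiate. Put $\rho_2=\rho_1+\alpha-\mu$, and suppose that stage $\rho_2$ is reached.

The monomials of \eqref{T} with exactly three singular generators have degrees in $\rho_1+\mn_0$. Expand the derivatives of $f$ in powers of $\mathcal U_\theta-u|_\Gamma$. A fourth singular generator raises the above lower bounds by at least $\alpha-\mu$ if it lies in one of the factors $\mathcal U_\theta-u|_\Gamma$ counted in them, and by at least $\alpha$ otherwise. So monomials with four or more singular generators have degree at least $\rho_2$. Those of degree exactly $\rho_2$ add up to
\begin{equation}\label{second}
\frac{f^{(N)}}{2(N-4)!}\,b^{N-4}\,\nu_1\nu_2\nu_3(\nu_1+\nu_2+\nu_3).
\end{equation}
If $\sigma\in\rho_1+\mn_0$, then $\rho_2-\sigma$ is a non-integer less than $\alpha$, so it is not in $\Lambda$. By Lemma \ref{crit}, $F_{\rho_2}$ equals \eqref{second} modulo a two-wave polynomial.

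By Lemma \ref{separate}, it radiates unless $M_\bk(b^{N-4})=0$ on $\mck$ for both $\bk=(2,1,1)$ and $\bk=(1,2,1)$. For even $N$ this is excluded by positivity. For $N=5$ and $b=\sum b_jy_j$, it would mean that $b_j(k_j\alpha+1)$ is independent of $j$ for both choices of $\bk$. This forces $b=0$. So the recursion stops at $\rho_2$ at the latest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The alternative is Theorem \ref{main}. In (c) the first summand of \eqref{T} is absent, and the result follows from \eqref{quad} and Lemma \ref{crit}.

For (a), each element of $\Lambda$ is uniquely of the form $k\alpha+l$. Since $v$ is classical and $W'\in\wt\mcp$, the terms of $\mathcal U$ with $l=0$ add up to $u|_\Gamma+\sum\nu_j$. Suppose that stage $N\alpha$ is reached. Then $T_{N\alpha}$ is the triple part of $(\p_u^Nf)(\sum\nu_j)^N/N!$, which radiates by Lemma \ref{power}. As $N\alpha\notin1+\Lambda$, Lemma \ref{crit} shows that the recursion stops there.

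For (b), suppose first that $f''$ vanishes to infinite order at all values of $u$ on $\Gamma\cap\mco$. Then \eqref{T} vanishes, and by Lemma \ref{crit} the recursion never stops.

Conversely, suppose that it does not. The functions $N$ and $\mu$ are upper semicontinuous on $\Gamma$. So there is a nonempty open subset of $\Gamma\cap\mco$ on which they are constant, and on which either $f''$ has no zeros, or $f''=0$ and $N<\infty$. Move the origin there and take a smaller neighborhood. If $\alpha>1$, Proposition \ref{table} shows that $u$ is not smooth off $\Sigma$. If $\alpha$ is irrational, we use (a) when $N<\infty$, and the proof of (c) when $N=\infty$.
\end{proof}

\section{Interactions Which Generate No Singularities}

We prove Theorem \ref{B}. Let $\nu_j=(y_j)_+^\alpha$ and $\nu=\nu_1+\nu_2+\nu_3$, so that $\square_0\nu_j=0$.

For (a), write $\alpha=p/q$ and let
$$P(y,u)=\prod_\zeta\big(u-\zeta_1y_1^{p/q}-\zeta_2y_2^{p/q}-\zeta_3y_3^{p/q}\big),$$
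where each $\zeta_j$ runs over $0$ and the $q$-th roots of unity. This is a real polynomial in $(y,u)$, monic of degree $(q+1)^3$ in $u$, and $P(y,\nu(y))=0$. So $u=v=\nu$ solves \eqref{Weq}.

For (b), let $\alpha\in\mn$. We use Section 2 with the smaller algebra $\mcc=\mr[s]+s_+^\alpha\mr[s]$, for which the proofs are unchanged. The idea is to cancel each radiating term by adjusting the smooth part of the solution.

\begin{lemma}\label{cancel}
Let $F$ be a generalized polynomial of degree $3\alpha+d$, $d\geq0$. There are a homogeneous polynomial $b$ of degree $d$ with $\square_0b=0$, and a generalized polynomial $G\in\wt\mcp$ of degree $3\alpha+d+2$, such that $F+b\,\nu_1\nu_2\nu_3=\square_0G$.
\end{lemma}

\begin{proof}
By Lemma \ref{solve}, we may assume that $F=a\,\nu_1\nu_2\nu_3$ with $a$ a polynomial. Let $M=M_{(1,1,1)}$ be as in \eqref{moment}. Then
$$a\,\nu_1\nu_2\nu_3=(Ma)(I_1,I_2,I_3)\,\nu_1\nu_2\nu_3,\qquad \square_0I_1I_2I_3=I_1+I_2+I_3 .$$
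So it suffices to make $M(a+b)$ divisible by $x_1+x_2+x_3$.

For $0\le k\le d$ there is a homogeneous solution $b^{(k)}=\sum_{j\ge k}y_3^jb_j(y_1,y_2)$ of $\square_0b=0$ with $b_k=(y_1-y_2)^{d-k}$. Indeed $(\p_1+\p_2)b_k=0$, and we solve $(j+1)(\p_1+\p_2)b_{j+1}=-\p_1\p_2b_j$ successively. On the plane $x_2=-x_1-x_3$,
$$Mb^{(k)}=C_kx_1^{d-k}x_3^k+O(x_3^{k+1}).$$
Here $C_k>0$ is the integral of $(s_1+s_2)^{d-k}s_3^k$ against the measure in \eqref{moment}. Hence the $Mb^{(k)}$ span the homogeneous polynomials of degree $d$ on this plane.
\end{proof}

\emph{A formal solution.} Suppose that $W$ has no terms of degree less than $\alpha$, and that $(\nu+W)^4-\square_0W$ has none of degree less than $\rho$. This holds for $W=0$ and $\rho=4\alpha$. Add to $W$ a polynomial $b$ of degree $\rho-3\alpha\ge\alpha$ with $\square_0b=0$. This creates no error terms of lower degree. It changes the term of degree $\rho$ by $24\,b\,\nu_1\nu_2\nu_3$, modulo two-wave polynomials. By Lemmas \ref{cancel} and \ref{solve}, we can choose $b$, and then a correction of degree $\rho+2$, so that this term vanishes.

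We continue in this way and use Borel's lemma. The result is a compactly supported $W\in\wt\mcp$ such that $R=\zed(\nu+W)^4-\square_0W\in\bigcap_\rho\mcr^\rho$, for any cutoff $\zed$ equal to $1$ near $0$.

\emph{An exact solution.} Let $\psi_\pm$ be conic cutoffs supported in $\{\pm t\ge-c_0r\}$, with $\psi_++\psi_-=1$. Put $E=E_+\psi_++E_-\psi_-$, where $E_-$ is the backward solution operator. The kernels of $E_\pm$ are locally integrable. So, if $0\le\zed\le1$ has small support, the equation
$$u=\nu+W-E\square_0W+E(\zed u^4)$$
has a continuous solution, by contraction on the support of $\zed$. It satisfies $\square_0u=\zed u^4$. With $w=u-\nu-W$ we have
$$w=EF,\qquad F=\zed u^4-\square_0W=R+\zed\big((\nu+W+w)^4-(\nu+W)^4\big).$$
By (P4), Lemma \ref{energy} and its time reversal, $w\in X^s$ for all $s$. Hence $u$ is smooth off $\Sigma$, and $w\in\bigcap_\rho\mcr^{\rho,0}$.

\emph{The incoming waves are classical.} Suppose that $w\in\bigcap_\rho\mcr^{\rho,M}$. By \eqref{lip}, the same holds for $F$. A homogeneous partition of unity then splits $\psi_\pm F$ into elements of the spaces $\mcp^M_{ij}$. By Proposition \ref{scale} and (G3), their images under $E_\pm$ lie in $\wt\mcp^{M+1}_{ij}$ and are supported in $\{\pm t\ge-c_0r\}$. Such a function is smooth in the remaining variable $y_k$, and vanishes for $\mp y_k>C(|y_i|+|y_j|)$. By Taylor's formula in $y_k$, it lies in $\bigcap_\rho\mcr^{\rho,M+1}$. By induction, $F\in\bigcap_\rho\mcr^\rho$.

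For $t<-1$, $u$ equals the free wave
$$v=u-E_+(\zed u^4)=\nu+(E_--E_+)\psi_-F .$$
The last term is a sum of free waves in the spaces $\wt\mcp_{ij}$. A free wave in $\wt\mcp_{12}$ has the form
$$g_0+(y_1)_+^{\alpha+1}g_1+(y_2)_+^{\alpha+1}g_2+(y_1)_+^{\alpha+1}(y_2)_+^{\alpha+1}g_{12},$$
with smooth coefficients. The lowest order term in $(y_1,y_2)$ of the last summand would be annihilated by $\p_1\p_2$. So $g_{12}$ vanishes to infinite order at $y_1=y_2=0$, and this summand can be absorbed in the previous two.

The image of each of these two under $\square_0$ is smooth, since its wave front set lies in both $N^*\Sigma_1$ and $N^*\Sigma_2$. After adding smooth functions, each is a free wave. Therefore $v=v_1+v_2+v_3$, where
$$\square_0v_j=0,\qquad v_j\in(y_j)_+^\alpha+(y_j)_+^{\alpha+1}C^\infty+C^\infty .$$
These waves are real, classical and elliptic, with symbols of order $m$. This proves Theorem \ref{B}. \qed

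\begin{thebibliography}{99}
\bibitem{Be} M. Beals, \emph{Propagation and interaction of singularities in nonlinear hyperbolic problems}, Birkh\"auser, Boston, 1989.
\bibitem{Bo} J.-M. Bony, \emph{Second microlocalization and propagation of singularities for semilinear hyperbolic equations}, in Hyperbolic equations and related topics (Katata/Kyoto, 1984), Academic Press, 1986, 11--49.
\bibitem{CLZ} X. Chen, S. Lu and R. Zhang, \emph{Unique inversion of smooth nonlinearity in semilinear wave equations on Lorentzian manifolds}, arXiv:2607.17501.
\bibitem{GU} A. Greenleaf and G. Uhlmann, \emph{Recovering singularities of a potential from singularities of scattering data}, Comm. Math. Phys. 157 (1993), 549--572.
\bibitem{HUZ1} P. Hintz, G. Uhlmann and J. Zhai, \emph{An inverse boundary value problem for a semilinear wave equation on Lorentzian manifolds}, arXiv:2005.10447.
\bibitem{HUZ2} P. Hintz, G. Uhlmann and Y. Zhang, \emph{Inverse problems for nonlinear Klein--Gordon equations with electromagnetic interaction on Lorentzian manifolds}, arXiv:2612.20576.
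\bibitem{LUW} M. Lassas, G. Uhlmann and Y. Wang, \emph{Inverse problems for semilinear wave equations on Lorentzian manifolds}, Comm. Math. Phys. 360 (2018), 555--609.
\bibitem{Me} R. Melrose, \emph{Calculus of conormal distributions on manifolds with corners}, Internat. Math. Res. Notices (1992), no. 3, 51--61.
\bibitem{MR} R. Melrose and N. Ritter, \emph{Interaction of nonlinear progressing waves for semilinear wave equations}, Ann. of Math. 121 (1985), 187--213.
\bibitem{MU} R. Melrose and G. Uhlmann, \emph{Lagrangian intersection and the Cauchy problem}, Comm. Pure Appl. Math. 32 (1979), 483--519.
\bibitem{NP} B. Nadir and A. Piriou, \emph{Ondes semi-lin\'eaires conormales classiques par rapport \`a deux hypersurfaces transverses}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1989), 1--8.
\bibitem{RR1} J. Rauch and M. Reed, \emph{Singularities produced by the nonlinear interaction of three progressing waves; examples}, Comm. Partial Differential Equations 7 (1982), 1117--1133.
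\bibitem{RR2} J. Rauch and M. Reed, \emph{Classical conormal, semilinear waves}, S\'eminaire \'Equations aux d\'eriv\'ees partielles, \'Ecole Polytechnique (1985--1986), exp. 5.
\bibitem{SB} A. S\'a Barreto, \emph{Interactions of semilinear progressing waves in two or more space dimensions}, arXiv:2001.11061.
\bibitem{SW} A. S\'a Barreto and Y. Wang, \emph{Singularities generated by the triple interaction of semilinear conormal waves}, Anal. PDE 14 (2021), 135--170.
\end{thebibliography}
\end{document}
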